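\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{claim*}{Claim}

\newcommand{\Fp}{\mathbf F_p}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\Zp}{\mathbf Z_p}
\newcommand{\ga}{\gamma}
\newcommand{\La}{\Lambda}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ot}{\otimes}

\begin{document}

\title[Rational points of unipotent groups]{On the finite $p$-groups which are groups of rational points of connected unipotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Speyer asked whether every finite $p$-group is the group of $\Fp$-rational points of a connected unipotent algebraic group. We show that the answer is negative for every prime, and we find exactly where the failure begins. All groups of nilpotency class at most $p$ occur, while a certain group of order $p^{p+2}$ and class $p+1$ does not. The smallest counterexamples are the dihedral, semidihedral and quaternion groups of order $16$. We then bound the dimension of a connected unipotent group in terms of the order of a single element and the dimension of its centralizer. As a consequence, only finitely many $p$-groups of any given coclass occur.
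\end{abstract}
\maketitle

\section{Introduction}

This paper compares finite $p$-groups with {\it connected unipotent groups} in characteristic $p$. If $U$ is such a group, defined over $\Fp$, then $U(\Fp)$ has order $p^{\dim U}$. Let us call a finite $p$-group {\it algebraic} if it is isomorphic to some $U(\Fp)$. Larger finite fields give nothing new, because of Weil restriction. An algebraic $p$-group belongs to a family of groups $U(\mathbf F_{p^n})$ and can be studied by geometric means, so one would like to know which $p$-groups have this property. We organize the discussion around three questions, labelled ({\bf RP}), ({\bf NC}) and ({\bf SC}). The first is due to D.~Speyer \cite{speyer}.

\vspace{.2cm}
\noindent({\bf RP}) ``Rational points'': Is every finite $p$-group algebraic?
\vspace{.2cm}

Several large classes of groups are known to be algebraic. Abelian groups are obtained from truncated Witt vectors. If $J$ is a finite nilpotent $\Fp$-algebra, then $1+J$ is algebraic; in particular, every $p$-group is a subgroup of an algebraic one. A group of nilpotency class less than $p$ comes from a Lie ring by Lazard's correspondence \cite{lazard}, and it suffices to extend the scalars of this ring to the Witt vectors. To our knowledge, no group had been shown {\it not} to be algebraic. The difficulty is that $U(\Fp)$ retains little of $U$. For instance, $U$ may be non-commutative when $U(\Fp)$ is cyclic, and the degree of the group law cannot be bounded in terms of $\dim U$.

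We answer ({\bf RP}) negatively, for every prime, in Section \ref{counter}. Theorem \ref{thmp} exhibits a metabelian group of order $p^{p+2}$ and class $p+1$ which is not algebraic. Theorem \ref{thm2} shows that no dihedral, semidihedral or generalized quaternion $2$-group of order at least $16$ is algebraic. These examples leave a gap with Lazard's range, whence the next question.

\vspace{.2cm}
\noindent({\bf NC}) ``Nilpotency class'': What is the largest $c$ such that all $p$-groups of class at most $c$ are algebraic?
\vspace{.2cm}

The answer is $c=p$: Theorem \ref{classp} says that groups of class $p$ are algebraic, although Lazard's correspondence is not available for them. (For a partial extension of the correspondence itself, see \cite{glauberman}.) The proof attaches to the free nilpotent group of class $p$ a group over the Witt vectors which absorbs the one denominator $p$ appearing in the Hausdorff series. It follows that {\it all groups of order $p^n$ are algebraic if and only if $n\le p+1$}, and that the smallest counterexamples to ({\bf RP}) are the three groups of order $16$ and class $3$; see Corollary \ref{threshold}.

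Each of our examples has an element with a very small centralizer. This suggests a general obstruction.

\vspace{.2cm}
\noindent({\bf SC}) ``Small centralizers'': Is the order of an algebraic $p$-group bounded in terms of the order of any one of its centralizers?
\vspace{.2cm}

The answer is affirmative (Corollary \ref{order}). It comes from Theorem \ref{bound}: if a connected unipotent group has an element of order $n$ whose centralizer has dimension $m$, then its dimension is at most $C(n)\,m^3(1+\log m)$. The statement recalls the theorems of Brauer--Fowler \cite{BF} and Hartley \cite{hartley} on finite simple groups. For arbitrary finite $p$-groups a small centralizer bounds the derived length \cite{shalev1}, but not the order. From Shalev's proof of that result we borrow the idea of applying Kreknin's theorem to a Lie ring built out of high $p$-powers. The step which uses connectedness is Lemma \ref{rigidity}, a rigidity property of actions of bounded exponent.

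The text is arranged as follows. Section \ref{prelim} recalls standard facts and proves Lemma \ref{rigidity}. Section \ref{positive} treats groups of class at most $p$, and Section \ref{counter} contains the counterexamples. Section \ref{central} deals with ({\bf SC}) and ends by showing that only finitely many $p$-groups of a given coclass are algebraic (Corollary \ref{coclass}). The proofs of the main theorems of these three sections are independent of one another.

\subsection*{Notations, conventions and standard terminology}
\begin{enumerate}
\item The letter $k$ denotes an algebraically closed field of characteristic $p>0$. When groups over $\Fp$ are considered, $k=\overline{\mathbf F}_p$.
\item Algebraic groups are smooth and affine, and are identified with their groups of $k$-points. Kernels and centralizers carry the reduced structure. The identity component of $H$ is $H^\circ$.
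\item An $\Fp$-subgroup is a closed subgroup defined over $\Fp$, that is, stable under Frobenius.
\item We put $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$. Iterated commutators and brackets are left-normed, and $[c,{}_jx]=[c,x,\ldots,x]$ with $j$ copies of $x$. The lower central series is $H=\ga_1(H)\supset\ga_2(H)\supset\cdots$; in a pro-$p$ group we take closures.
\item A group of order $p^n$ and class $c$ has {\bf coclass} $n-c$. It is of {\bf maximal class} if its coclass is one.
\end{enumerate}

\section{Preliminary material}\label{prelim}

\subsection{Unipotent groups}\label{unip}
We use the following facts freely; see \cite[\S\S 2, 15, 16]{borel}.

A subgroup generated by irreducible constructible subsets containing $1$ is closed and connected. In particular, the lower central series and the derived series of a connected group consist of closed connected subgroups. A connected unipotent group of dimension $d$ has class at most $d$ and exponent dividing $p^d$.

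Let $U$ be a connected unipotent group over $\Fp$. Since $\Fp$ is perfect, the lower central series of $U$ can be refined to a central series of connected $\Fp$-subgroups
\begin{equation}\label{series}
U=U_0\supset U_1\supset\cdots\supset U_{\dim U}=1,\qquad U_i/U_{i+1}\simeq\mathbf G_a .
\end{equation}
By Lang's theorem, $(U/N)(\Fp)=U(\Fp)/N(\Fp)$ for every connected normal $\Fp$-subgroup $N$. Hence
\begin{equation}\label{count}
|U(\Fp)|=p^{\dim U}.
\end{equation}
It also follows that an algebraic $p$-group has an algebraic quotient of each order dividing its own. We shall often apply \eqref{count} to the identity component of an $\Fp$-subgroup. For example,
\begin{equation}\label{cent}
p^{\dim C_U(x)}\le|C_{U(\Fp)}(x)|\qquad\text{for }x\in U(\Fp).
\end{equation}

\subsection{Finite $p$-groups}\label{finite}
For any elements $x,y$ of a group, the Hall--Petrescu formula \cite[III.9.4]{huppert} reads
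\begin{equation}\label{HP}
x^py^p=(xy)^p\,c_2^{\binom p2}\cdots c_{p-1}^{\binom p{p-1}}\,c_p,\qquad c_j\in\ga_j(\langle x,y\rangle).
\end{equation}
If the group is $H$ and $y\in\ga_i(H)$, then $c_j\in\ga_{i+j-1}(H)$.

Let $P$ be of maximal class and order $p^n$. For $2\le i\le n$, the group $\ga_i(P)$ is the only normal subgroup of index $p^i$. For $2\le i<n$, the centre of $P/\ga_{i+1}(P)$ is $\ga_i(P)/\ga_{i+1}(P)$. See \cite{blackburn} or \cite[III.14.2]{huppert}.

\subsection{Actions of bounded exponent}

\begin{lem}\label{rigidity}
Let a connected algebraic group $H$ act by automorphisms on a connected commutative algebraic group $A$, written additively. Let $q\ge1$ be such that $h^q$ acts trivially for every $h\in H$. Then $\dim C_A(h)\ge\dim qA$ for every $h\in H$.
\end{lem}

\begin{proof}
Put $\nu_h=1+h+\cdots+h^{q-1}$. Then $\nu_h(A)\subset C_A(h)$, and $\nu_1$ is multiplication by $q$. The functions $h\mapsto\dim\ker\nu_h$ and $h\mapsto\dim C_A(h)$ are upper semicontinuous, by Chevalley's theorem \cite[13.1.3]{EGA} applied along the zero section. Thus, for $h$ in a neighbourhood of $1$, we have $\dim C_A(h)\ge\dim\nu_h(A)\ge\dim qA$. The set of $h$ for which $\dim C_A(h)\ge\dim qA$ is therefore dense and closed.
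\end{proof}

\section{Groups of class at most $p$}\label{positive}

This section is devoted to the proof of the following result.

\begin{thm}\label{classp}
Every finite $p$-group of nilpotency class at most $p$ is algebraic.
\end{thm}

We first deal with the free nilpotent group, by means of Magnus' embedding, and then with its open normal subgroups. The facts on free Lie algebras which we need are in \cite[Chapter II]{bourbaki}.

\subsection{A model of the free nilpotent group}
Fix $d\ge1$, let $W$ be the ring of Witt vectors of $k$, and put $K=W[1/p]$. Let $T$ be the quotient of $\Zp\langle X_1,\ldots,X_d\rangle$ by the monomials of degree greater than $p$, and let $T^+$ be its augmentation ideal. The Lie subalgebra $L=L_1\oplus\cdots\oplus L_p$ generated by the $X_i$ is free nilpotent of class $p$, and it is a direct summand of $T$. We indicate extension of scalars by a subscript, and the sum of the components of degree at least $j$ by a superscript $\ge j$. Put
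\[
J=T^++\sum_i\Zp\,\frac{X_i^p}{p},\qquad M=pL_1\oplus L^{\ge2}.
\]
Then $J$ is a nilpotent ring. No Lie element involves a monomial $X_i^p$, so $L$ is also a direct summand of $J$. In particular $L_K\cap J_W=L_W$. We consider the groups
\[
G=\exp(L_K)\cap(1+J_W),\qquad F=G\cap(1+J).
\]

\begin{lem}\label{coord}
\begin{enumerate}
\item The formula
\[
\theta(a,z)=\exp(a_1X_1)\cdots\exp(a_dX_d)\exp(z)
\]
defines a polynomial map $\Zp^d\times L^{\ge2}\to1+J$ with coefficients in $\Zp$, which has a left inverse of the same kind. It induces bijections $W^d\times L_W^{\ge2}\to G$ and $\Zp^d\times L^{\ge2}\to F$.
\item The exponential is a polynomial map $M\to1+J$ with coefficients in $\Zp$. The set $\exp(M_W)$ consists of the elements of $G$ whose linear term is divisible by $p$, and $\exp(M)=F\cap\exp(M_W)$.
\item The group $F$ is the free nilpotent pro-$p$ group of class $p$ on the elements $\exp(X_i)$. Its Frattini subgroup is $\exp(M)$.
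\end{enumerate}
\end{lem}

\begin{proof}
(1) The coefficients of $\exp(aX_i)-1$, as a polynomial in $a$, lie in $J$ by construction. Since $(J^{\ge2})^p=0$, the exponential and the logarithm are mutually inverse polynomial maps between $J^{\ge2}$ and $1+J^{\ge2}$ with coefficients in $\Zp$. Let $g\in1+J_W$ have linear term $\sum a_iX_i$, and put
\[
z=\log\bigl(\exp(-a_dX_d)\cdots\exp(-a_1X_1)\,g\bigr)\in J_W^{\ge2}.
\]
If $g\in G$, then $z\in L_K\cap J_W^{\ge2}=L_W^{\ge2}$ and $g=\theta(a,z)$. For the left inverse we take $g\mapsto(a,\mathrm{pr}(z))$, where $\mathrm{pr}:J^{\ge2}\to L^{\ge2}$ is a $\Zp$-linear projection.

(2) In the series $\exp$ and $\log$, only the term of exponent $p$ has a denominator divisible by $p$. If the linear term of $u\in J_W$ is $pu_1$, then $u^p/p=p^{p-1}u_1^p$ is integral. The assertions follow from this and from $L_K\cap J_W=L_W$.

(3) Let $F_j=F\cap(1+J^{\ge j})$. By (1), taking the term of degree $j$ identifies $F_j/F_{j+1}$ with $L_j$, and commutators become brackets. Let $F'$ be the free nilpotent pro-$p$ group of class $p$ and rank $d$, and let $F'\to F$ send its generators to the $\exp(X_i)$. The universal property of $L$ gives a surjection $L_j\to\ga_j(F')/\ga_{j+1}(F')$, and its composition with the map to $F_j/F_{j+1}=L_j$ is the identity. Hence $F'\to F$ is an isomorphism. The Frattini subgroup is the kernel of the homomorphism $F\to\Fp^d$ given by the linear term, and this is $\exp(M)$ by (2).
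\end{proof}

\begin{rmk}
The Hausdorff series defines a smooth group scheme over $\Zp$ on the lattice $L+p^{-1}L_p$. By Jacobson's formula, $(\sum a_iX_i)^p-\sum a_i^pX_i^p$ is congruent modulo $p$ to a Lie element $f(a)$. One checks that $\log G$ consists of the $z\in L_W+p^{-1}L_{p,W}$ with linear term $\sum a_iX_i$ such that $pz_p\equiv f(a)$ modulo $p$. So $G$ is the group of $W$-points of the N\'eron blowup \cite{WW} of this group scheme along the graph of $f$. We shall not need this description.
\end{rmk}

\subsection{Normal subgroups and ideals}

\begin{lem}\label{cosets}
Let $R$ be $\Zp$ or $W$, and let $I\subset M_R$ be an ideal of the Lie algebra $L_R$.
\begin{enumerate}
\item For each $x\in M_R$ we have $\exp(x)\exp(I)=\exp(x+I)$.
\item The set $\exp(I)$ is a normal subgroup of $F$ if $R=\Zp$, and of $G$ if $R=W$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $H(X,Y)=\log(e^Xe^Y)$. Its component $H_j$ of degree $j$ is a sum of monomials with coefficients $\pm(i\cdot r_1!s_1!\cdots r_i!s_i!)^{-1}$, where $r_h+s_h\ge1$ and $\sum(r_h+s_h)=j$. So $H_j$ for $j<p$, and $pH_p$, have coefficients in $\Zp$. They therefore lie in the free Lie algebra over $\Zp$, which is a direct summand of the free associative algebra.

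The series $H(X,Y)-X$ and $H(-X,X+Y)$ inherit this integrality and vanish at $Y=0$. Up to degree $p$, they are thus combinations of brackets $[Y,Y_2,\ldots,Y_j]$ with $Y_i\in\{X,Y\}$, the coefficients being in $\Zp$ if $j<p$ and in $p^{-1}\Zp$ if $j=p$. Substitute $x$ for $X$ and an element $y\in I$ for $Y$. All these brackets then belong to $I$. In a bracket of length $p$ the second entry can be replaced by its linear term, which lies in $pL_R$; so such a bracket belongs to $pI$. We obtain $H(x,y)\in x+I$ and $H(-x,x+y)\in I$, which are the two required inclusions.

(2) That $\exp(I)$ is a subgroup follows from (1). If $g$ is in $F$, respectively $G$, the components of $\log g$ of degree less than $p$ add up to an element $w\in L_R$, and the remaining component is central. Conjugation by $g$ therefore acts on $L_R$ as $\exp(\ad w)$. Since $(\ad w)^p=0$, this operator preserves $I$.
\end{proof}

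\begin{lem}\label{ideal}
Every open normal subgroup $N$ of $F$ contained in $\exp(M)$ has the form $\exp(I)$, where $I\subset M$ is an ideal of finite index of $L$.
\end{lem}

\begin{proof}
For large $n$ we have $\exp(p^nL)\subset F\cap(1+p^nJ)\subset N$. We may therefore choose $I$ maximal among the ideals of finite index of $L$ such that $I\subset M$ and $\exp(I)\subset N$. Suppose that $\exp(I)\ne N$. As $F$ is nilpotent, there is $z\in M\setminus I$ such that $\exp(z)$ lies in $N$ and is central modulo $\exp(I)$.

Conjugating by $\exp(X_i)$ and using Lemma \ref{cosets}(1), we find $\tau_i(z)\in I$, where $\tau_i=\exp(\ad X_i)-1$. The operator $\tau_i$ preserves $I$, and $\ad X_i=\sum_{j=1}^{p-1}(-1)^{j-1}\tau_i^j/j$. Hence $[X_i,z]\in I$. The elements $w\in L$ with $[w,z]\in I$ form a subalgebra, so $[L,z]\subset I$. Thus $I+\ZZ z$ is an ideal; it is a $\Zp$-submodule because $I$ has finite index. Lemma \ref{cosets}(1) gives $\exp(jz+I)=\exp(z)^j\exp(I)\subset N$ for all $j\in\ZZ$, which contradicts maximality.
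\end{proof}

\begin{proof}[Proof of Theorem \ref{classp}]
Let $P\neq 1$ have class at most $p$, and let $d$ be its minimal number of generators. By Lemma \ref{coord}(3) we have $P\simeq F/N$ with $N\subset\exp(M)$. Write $N=\exp(I)$ as in Lemma \ref{ideal}, and choose $n\ge1$ with $p^nL\subset I$. If $g\in G\cap(1+p^nJ_W)$, then $\log g\in L_K\cap p^nJ_W=p^nL_W$. Therefore
\begin{equation}\label{kernel}
G\cap(1+p^nJ_W)\subset\exp(I_W).
\end{equation}

Following Greenberg \cite{greenberg}, we use Witt coordinates to regard $B_W/p^nB_W$ as an affine space over $\Fp$, for any free $\Zp$-module $B$ of finite rank. Its rational points form $B/p^nB$, and polynomial maps with coefficients in $\Zp$ induce morphisms over $\Fp$. In this way $1+J_W/p^nJ_W$ becomes a connected unipotent group over $\Fp$. Let $G_n$ and $N_n$ be the images of $G$ and $\exp(I_W)$ in it. By Lemma \ref{coord}, each of these subgroups is the image of an affine space under a morphism defined over $\Fp$. They are thus connected $\Fp$-subgroups, and $N_n$ is normal in $G_n$ by Lemma \ref{cosets}(2).

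The left inverse of $\theta$ shows that $F\to G_n(\Fp)$ is surjective. By \eqref{kernel}, an element $g\in F$ is mapped into $N_n$ if and only if $g\in\exp(I_W)$. As $I_W\cap L=I$, this means that $g\in N$. Lang's theorem now gives $(G_n/N_n)(\Fp)\simeq F/N\simeq P$.
\end{proof}

\section{Groups of class $p+1$ which are not algebraic}\label{counter}

In this section we study finite groups $P$ satisfying the following condition.

\vspace{.2cm}
\noindent($*$) The group $P$ has order $p^{p+2}$ and class $p+1$, the exponent of $\ga_2(P)$ exceeds $p$, and there is a subgroup $A$ of index $p$ such that $|C_P(x)|=p^2$ for all $x\notin A$.
\vspace{.2cm}

Such a group is of maximal class, and $Z(P)=\ga_{p+1}(P)\subset\ga_2(P)\subset A$. For $x\notin A$ we must have $C_P(x)=\langle x\rangle Z(P)$, so that $x^p\in Z(P)$.

\subsection{The structure of a hypothetical unipotent group}

\begin{prp}\label{structure}
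Let $U$ be a connected unipotent group over $\Fp$ such that $P=U(\Fp)$ satisfies {\rm($*$)}.
\begin{enumerate}
\item The subgroup $\ga_2(U)$ has codimension one.
\item Let $x\in P$ lie neither in $A$ nor in $\ga_2(U)$. Then $\dim C_U(x)=1$, and $y^p=x^p$ for every $y\in x\ga_2(U)$.
\end{enumerate}
\end{prp}

An element $x$ as in (2) exists, since a group is not the union of two proper subgroups.

\begin{proof}
We have $\dim U=p+2$. Choose a series \eqref{series} refining the lower central series, and write $Z=U_{p+1}$, which is central in $U$. By Section \ref{finite},
\[
U_i(\Fp)=\ga_i(P)\qquad(i\ge2).
\]
The same section and \eqref{count} give the following.
\begin{equation}\label{centre}
\text{For $2\le i\le p$, the centre of $U/U_{i+1}$ has identity component $U_i/U_{i+1}$.}
\end{equation}
Since $\ga_2(U)$ is a term of the series and contains $\ga_2(P)$, it equals $U_1$ or $U_2$.

(1) Suppose that $\ga_2(U)=U_2$. For $i\ge2$ we then have $\ga_i(P)\subset\ga_i(U)\subset U_i$, so that $\ga_i(U)=U_i$ by \eqref{count}. We reach a contradiction in three steps.

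\emph{First step: if $c\in U_i$ and $i\ge2$, then $c^p\in U_{i+p-1}$.} Fix $s\in P\setminus A$. By \eqref{cent}, the conjugacy class of $s$ in $U$ has dimension at least $p$. It is contained in $sU_2$, which is irreducible of dimension $p$, and so it is dense there. As $s^p$ is central in $U$, we get $(sc)^p=s^p$ for all $c\in U_2$. For $c\in U_i$, formula \eqref{HP} becomes
\[
c^p=c_2^{\binom p2}\cdots c_{p-1}^{\binom p{p-1}}\,c_p,\qquad c_j\in U_{i+j-1},
\]
and descending induction on $i$ proves the assertion. In particular, $p$-th powers of elements of $U_2$ lie in $Z$, and those of elements of $U_3$ are trivial.

\emph{Second step: all $p$-th powers lie in $U_p$.} Let $x\in U$ and $c\in U_2$. A commutator of length $p$ in $x$ and $c$ which involves $c$ twice lies in $U_{p+2}=1$. So $\ga_p(\langle x,c\rangle)$ is generated by $[c,{}_{p-1}x]\in Z$. By \eqref{HP} and the first step,
\begin{equation}\label{power}
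x^pc^p=(xc)^p\,c_p,\qquad c_p\in\langle[c,{}_{p-1}x]\rangle .
\end{equation}
Taking $c=[x,y]$, so that $xc=x^y$, we obtain
\begin{equation}\label{powercomm}
[x^p,y]=c^pc_p^{-1}\in Z.
\end{equation}
Hence $x^p$ is central modulo $Z$. The set of $p$-th powers is irreducible and contains $1$, so \eqref{centre} shows that it is contained in $U_p$.

\emph{Third step.} We now have a morphism $x\mapsto x^pZ$ from $U$ to $U_p/Z\simeq\mathbf G_a$. Let $Y$ be an irreducible component through $1$ of the fibre over the neutral element. Then $\dim Y\ge p+1$. By ($*$) we can fix $c_0\in U_2$ with $c_0^p\ne1$. Consider the closed sets
\begin{align*}
Y_1&=\{x\in U:\ x\text{ is central modulo }U_3\},\\
Y_2&=\{x\in U:\ [c_0,{}_{p-1}x]\in\langle c_0^p\rangle\setminus\{1\}\}.
\end{align*}

Let $x\in Y\setminus Y_1$. The map $y\mapsto[x,y]U_3$ is a non-trivial homomorphism from the connected group $U$ to $U_2/U_3\simeq\mathbf G_a$, so it is surjective. Choose $y$ such that $c=[x,y]$ equals $c_0c_1$ with $c_1\in U_3$. Applying \eqref{power} to the pair $(c_0,c_1)$, and noting that $[c_1,{}_{p-1}c_0]\in U_{2p+1}=1$, we find $c^p=c_0^p$. Also $[c,{}_{p-1}x]=[c_0,{}_{p-1}x]$, because $U$ has class $p+1$. Since $x^p\in Z$, equation \eqref{powercomm} says that $c_0^p$ is a power of $[c_0,{}_{p-1}x]$. As $Z$ has exponent $p$, this implies $x\in Y_2$.

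Thus $Y\subset Y_1\cup Y_2$. But $Y$ is irreducible and contains $1$, whereas $1\notin Y_2$. Hence $Y\subset Y_1^\circ$, and $Y_1^\circ=U_2$ by \eqref{centre}. This is impossible, since $\dim U_2=p$.

(2) We know that $\ga_2(U)=U_1$. Suppose that $x$ is central modulo $U_2$. Then $y\mapsto[x,y]U_3$ is a homomorphism from $U$ to the commutative group $U_2/U_3$, so it is trivial on $U_1$. As $P$ is generated by $x$ and $U_1(\Fp)$, the element $x$ is central in $P/\ga_3(P)$. This gives $x\in\ga_2(P)\subset A$, which is false.

So the centralizer of $x$ in $U/U_2$ is a proper closed subgroup containing $U_1/U_2$, and therefore $C_U(x)^\circ\subset U_1$. The rational points of $C_U(x)^\circ$ then form a subgroup of $C_P(x)$ not containing $x$, which has order at most $p$. Since $Z\subset C_U(x)$, we conclude from \eqref{count} that $\dim C_U(x)=1$. The conjugacy class of $x$ has dimension $p+1$ and is thus dense in $xU_1$. Finally, $x^p$ is central in $U$, so the $p$-th power map is constant on $xU_1$.
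\end{proof}

\subsection{An example for each prime}
Put $\nu=\sum_{i=0}^{p-1}(1+t)^i$ and
\[
\mathcal O=\Zp[[t]]/(\nu-t^p),\qquad A=\mathcal O/t^{p+1}\mathcal O .
\]
Since $\nu=p\cdot(\text{unit})+t^{p-1}$ in $\Zp[[t]]$, the ring $\mathcal O$ is a discrete valuation ring with uniformizer $t$ and residue field $\Fp$, and $p\mathcal O=t^{p-1}\mathcal O$. The additive group $A$ has order $p^{p+1}$. Multiplication by $1+t$ is an automorphism $\sigma$ of $A$ of order $p$, because $(1+t)^p-1=t\nu=t^{p+1}$ in $\mathcal O$. We define
\[
P_p=A\rtimes\langle\sigma\rangle .
\]
For $p=2$ this is the semidihedral group of order $16$.

\begin{thm}\label{thmp}
For every prime $p$, the group $P_p$ has order $p^{p+2}$ and class $p+1$, and it is not algebraic.
\end{thm}

\begin{proof}
Write $P=P_p$. We have $\ga_i(P)=t^{i-1}A$ for $i\ge2$, and $p\cdot tA=t^pA\ne0$. If $p\nmid j$, then $\sigma^j-1$ is multiplication by $t$ times a unit, so its kernel on $A$ has order $p$. Hence $P$ satisfies ($*$), with $Z(P)=t^pA$.

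Suppose that $P=U(\Fp)$, and let $B$ be the group of rational points of $\ga_2(U)$. By Proposition \ref{structure}, the subgroup $B$ has index $p$, and for $x\in P\setminus(A\cup B)$ all elements of $xB$ have the same $p$-th power, which lies in $Z(P)$.

If $B=A$, take $x=\sigma$. For $a\in A$, the $p$-th power of $a\sigma$ is $\nu a=t^pa$, and this is not independent of $a$. If $B\ne A$, then $xB$ contains an element $a\in A$. Since $tA=\ga_2(P)\subset B$ and $x\notin B$, we have $a\notin tA$, so that $pa\notin t^pA=Z(P)$. Both cases are impossible.
\end{proof}

\subsection{The prime $2$}

\begin{thm}\label{thm2}
No dihedral, semidihedral or generalized quaternion $2$-group of order at least $16$ is algebraic.
\end{thm}

\begin{proof}
Every quotient of order $16$ of such a group is again of one of these types. By Section \ref{unip}, it is enough to consider a group $P$ of order $16$. It satisfies ($*$), with $A$ cyclic of order $8$.

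Suppose that $P=U(\mathbf F_2)$, put $V=\ga_2(U)$, and let $x$ be as in Proposition \ref{structure}(2). The identity $(xv)^2=x^2$ for $v\in V$ means that $v^x=v^{-1}$. Hence $V$ is commutative, and we write it additively. The kernel of multiplication by $2$ on $V$ is $C_V(x)$, which has dimension at most $1$. Since $\dim V=3$, we get $\dim2V\ge2$. On the other hand, $U/V\simeq\mathbf G_a$ has exponent $2$ and acts on $V$. Lemma \ref{rigidity} gives $\dim C_V(x)\ge\dim2V\ge2$, a contradiction.
\end{proof}

A group of order $p^n$, with $n\ge2$, has class at most $n-1$. We can therefore complete the answers to ({\bf RP}) and ({\bf NC}).

\begin{cor}\label{threshold}
Let $p$ be a prime.
\begin{enumerate}
\item All finite $p$-groups of class at most $c$ are algebraic if and only if $c\le p$.
\item All groups of order $p^n$ are algebraic if and only if $n\le p+1$.
\item Among the groups of prime power order at most $16$, those which are not algebraic are exactly the dihedral, semidihedral and quaternion groups of order $16$.
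\end{enumerate}
\end{cor}

\begin{proof}
Parts (1) and (3), and the sufficiency in (2), follow from Theorems \ref{classp}, \ref{thmp} and \ref{thm2}, since the three groups named in (3) are the only ones of order $16$ and class $3$.

It remains to find a non-algebraic group of each order $p^n$ with $n>p+2$. Let $\mathcal O'=\Zp[[t]]/(\nu-t^{n-2})$ and $A'=\mathcal O'/t^{n-1}\mathcal O'$. As before, multiplication by $1+t$ has order $p$ on $A'$, and $P'=A'\rtimes\langle\sigma\rangle$ is of maximal class and order $p^n$. Suppose that $P'=U(\Fp)$, and choose a series \eqref{series} refining the lower central series. The quotient $P'/\ga_{p+2}(P')=(U/U_{p+2})(\Fp)$ satisfies ($*$). So $\ga_2(U/U_{p+2})$ has codimension one, and therefore $\ga_2(U)=U_1$.

Every $x\in P'\setminus A'$ has a centralizer of order $p^2$, and $x^p\in Z(P')=U_{n-1}(\Fp)$. The proof of Proposition \ref{structure}(2) uses nothing else, so it applies to $U$: for $x\in P'\setminus(A'\cup U_1)$, the $p$-th power map is constant on $xU_1$, with value in $Z(P')=t^{n-2}A'$. We conclude as in Theorem \ref{thmp}. If $U_1(\Fp)=A'$, the $p$-th power $t^{n-2}a$ of $a\sigma$ is not constant. Otherwise $xU_1$ contains some $a\in A'\setminus tA'$, and $pa$ generates the ideal $t^{p-1}A'$, which is not contained in $Z(P')$.
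\end{proof}

\begin{rmk}
For odd $p$, we do not know whether {\it every} group of maximal class and order $p^{p+2}$ fails to be algebraic. Corollary \ref{coclass} below shows that all sufficiently large groups of maximal class do.
\end{rmk}

\section{Centralizers bound the dimension}\label{central}

Our objective is the following theorem, in which $k$ is any algebraically closed field of characteristic $p$.

\begin{thm}\label{bound}
Let $U\ne1$ be a connected unipotent group over $k$, let $s\in U$ have order $n$, and put $m=\dim C_U(s)$. Then
\[
\dim U\le C(n)\,m^3(1+\log m),
\]
where $C(n)$ depends only on $n$.
\end{thm}

\begin{ex}
The bound cannot be less than quadratic in $m$. Let $p=2$ and $l\ge2$, let $W_l$ be the ring of Witt vectors of length $l$, and let $U=(W_l)^l\rtimes(1+2W_l)$, the action being by scalar multiplication. The element $s=-1$ of $1+2W_l$ has order $2$. Here $m=2l-1$ and $\dim U=l^2+l-1$.
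\end{ex}

Until the end of Section \ref{uniform} we fix $U$, $s$, $n=p^a$ and $m$ as in the theorem. Note that $m\ge1$, since the centre of $U$ has positive dimension. We may assume that $n>1$. Put $r=nm$, let $e$ be the least integer such that $p^{e-1}\ge r$, and write
\[
b=e+m,\qquad X=\{u^{p^e}:u\in U\}.
\]
The set $X$ is irreducible, contains $1$, and is stable under conjugation.

\subsection{Commutative sections}

\begin{dfn}
A {\it module} is a connected commutative group of the form $H/H'$, where $H'\subset H$ are closed normal subgroups of $U$. We write modules additively and let $U$ act on them, on the left, by conjugation.
\end{dfn}

Connected closed $U$-stable subgroups of a module are modules, and so are its quotients by closed $U$-stable subgroups.

\begin{lem}\label{modules}
Let $B$ be a module.
\begin{enumerate}
\item We have $\dim C_B(s)\le m$.
\item The operator $p^m(1+s+\cdots+s^{n-1})$ vanishes on $B$.
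\item We have $\dim B/pB\le r$.
\item The elements of $X$ act trivially on $B/p^2B$.
\item If the elements of $X$ act trivially on $B$, then $p^bB=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Write $B=H/H'$ and let $H_1\subset H$ be the preimage of $C_B(s)$. The non-empty fibres of the morphism $H_1\to H'$, $h\mapsto[h,s]$, are cosets of $C_{H_1}(s)$. Hence $\dim H_1\le m+\dim H'$.

(2) The image of $1+s+\cdots+s^{n-1}$ is a connected subgroup of $C_B(s)$. It has dimension at most $m$, so it is killed by $p^m$.

(3) On $B/pB$ we have $(s-1)^n=s^n-1=0$, and the kernel of $s-1$ has dimension at most $m$ by (1).

(4) Let $\overline B=B/pB$. The subgroups $[\overline B,U,\ldots,U]$ are connected and, as $U$ is nilpotent, they decrease strictly until they reach $0$. By (3), we get $(u-1)^r\overline B=0$ for all $u\in U$. So $w=u^{p^{e-1}}$ satisfies $(w-1)B\subset pB$, and $w^p-1=\sum_{i\ge1}\binom pi(w-1)^i$ maps $B$ into $p^2B$.

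(5) By Lemma \ref{rigidity} and (1), the connected group $p^eB$ has dimension at most $m$.
\end{proof}

We shall use Kreknin's theorem in the following form: {\it a $\ZZ/n\ZZ$-graded Lie ring whose component of degree $0$ vanishes is soluble of derived length at most $2^n$} (\cite{kreknin}, \cite[Chapter 7]{khukhro}). Put
\[
\kappa=2^n,\qquad Q=2^\kappa,\qquad\mu=m+a(Q+1).
\]
The next lemma is a variant of a standard consequence of that theorem.

\begin{lem}\label{lie}
Let $\La$ be a Lie ring with an automorphism $s$ such that $s^n=1$ and $p^m(1+s+\cdots+s^{n-1})=0$. Then $p^\mu$ kills the $\kappa$-th derived subring $\La^{(\kappa)}$.
\end{lem}

\begin{proof}
Let $\omega$ be a primitive $n$-th root of unity. The ring $\La$ embeds in $\La'=\La\ot\ZZ[\omega]$. For $i\in\ZZ/n\ZZ$ put $D_i=\{x\in\La':sx=\omega^ix\}$. The external direct sum $D=\bigoplus D_i$ is a graded Lie ring. The image of the homomorphism $D\to\La'$ contains $n\La'$, since $nx=\sum_i\sum_j\omega^{-ij}s^jx$. The elements of $D$ killed by $np^m$ form a graded ideal, which contains $D_0$ by hypothesis. Kreknin's theorem gives $np^mD^{(\kappa)}=0$. Hence $np^m$ kills $(n\La)^{(\kappa)}=n^Q\La^{(\kappa)}$.
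\end{proof}

\subsection{Uniform modules}\label{uniform}
A module $A$ is {\it uniform of length $\ell$} if $p^\ell A=0$ and the groups $p^iA/p^{i+1}A$, for $0\le i<\ell$, all have the same positive dimension. Put
\[
\delta=\mu+b(Q-1),\qquad c=\delta+b+1,\qquad\ell=(Q+1)c .
\]
Theorem \ref{bound} is a consequence of the following statement.

\begin{prp}\label{nouniform}
There is no uniform module of length $\ell$.
\end{prp}

\begin{proof}[Proof that Proposition \ref{nouniform} $\Rightarrow$ Theorem \ref{bound}]
Let $B$ be a module and put $d_i=\dim p^iB/p^{i+1}B$. Multiplication by $p$ maps each of these groups onto the next one, so $r\ge d_0\ge d_1\ge\cdots$. If $d_i=d_{i+\ell-1}>0$, then $p^iB/p^{i+\ell}B$ is uniform of length $\ell$. So each positive value is taken fewer than $\ell$ times, and $\dim B\le\ell r^2$.

The factors of the derived series of $U$ are modules. The $i$-th derived subgroup lies in $\ga_{2^i}(U)$, so at most $1+\log_2\dim U$ of these factors are non-trivial. Therefore
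\[
\dim U\le\ell r^2(1+\log_2\dim U).
\]
Since $e\le2+\log_2(nm)$, the ratio $\ell r^2/m^3$ is bounded in terms of $n$. The theorem follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{nouniform}]
Suppose that $A$ is uniform of length $\ell$. Let $E$ be the ring of endomorphisms of the algebraic group $A$, and let $\rho:U\to E^\times$ be the action. The sets
\[
E_j=\{f\in E:\ f(A)\subset p^jA\}
\]
are two-sided ideals, with $E_iE_j\subset E_{i+j}$ and $E_\ell=0$.

\emph{Two properties of the filtration.} The first is:
\begin{equation}\label{cancel}
\text{if $i+j\le\ell$ and $p^if\in E_{i+j}$, then $f\in E_j$.}
\end{equation}
To see this, suppose that $f\in E_h\setminus E_{h+1}$ with $h<j$. The image of $f(A)$ in $p^hA/p^{h+1}A$ is connected and non-trivial, so it has positive dimension. Since $h+i<\ell$, multiplication by $p^i$ maps $p^hA/p^{h+1}A$ onto a group of the same dimension, and so has finite kernel. Hence $p^if\notin E_{h+i+1}$, contrary to the hypothesis.

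Next, for $2\le i\le p^c$ the $p$-adic valuation of $\binom{p^c}i$ is $c-v_p(i)$, so that
\begin{equation}\label{binom}
v_p\binom{p^c}i+2(i-1)\ge c+1 .
\end{equation}
This gives the second property:
\begin{equation}\label{powers}
\text{if $w\in E_j$ and $j\ge2$, then $(1+w)^{p^c}-1\equiv p^cw\pmod{E_{c+j+1}}$.}
\end{equation}

\emph{A Lie ring.} Consider the graded ring $\mathrm{gr}\,E=\bigoplus_{j\ge1}E_{jc}/E_{(j+1)c}$, with the bracket $[f,g]=fg-gf$. Multiplication by $p^c$ induces an operator $\varpi$ of degree one on it, and $[\varpi f,g]=[f,\varpi g]=\varpi[f,g]$.

Let $V_j$ be the kernel of the action of $U$ on $A/p^jA$; it is a closed normal subgroup. The map $u\mapsto\rho(u)-1$ induces a $U$-equivariant homomorphism $V_{jc}\to E_{jc}/E_{(j+1)c}$ with kernel $V_{(j+1)c}$. Let $\La_j$ be the image of $V_{jc}^\circ$. We identify it with the module $V_{jc}^\circ V_{(j+1)c}/V_{(j+1)c}$. Under these maps commutators become brackets, and $[V_{ic}^\circ,V_{jc}^\circ]\subset V_{(i+j)c}^\circ$ by connectedness. So $\La=\bigoplus\La_j$ is a Lie subring of $\mathrm{gr}\,E$. Lemma \ref{modules}(2) and Lemma \ref{lie} give
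\begin{equation}\label{soluble}
p^\mu\La^{(\kappa)}=0 .
\end{equation}
We write $\widetilde\La_1$ for the preimage of $\La_1$ in $E_c$.

By Lemma \ref{modules}(4), we have $X\subset V_2$. By \eqref{powers}, the $p^c$-th powers of the elements of $X$ lie in $V_c$. They form an irreducible set containing $1$, so they lie in $V_c^\circ$. Thus
\begin{equation}\label{inside}
\rho(x)^{p^c}-1\in\widetilde\La_1\qquad\text{for all }x\in X .
\end{equation}

\begin{claim*}
We have $p^b\varpi\La_1\subset[\La_1,\La_1]$.
\end{claim*}

Fix $x\in X$, and define $\tau(f)=\rho(x)f\rho(x)^{-1}-f$ for $f\in E$. Since $x\in V_2$, we have $\tau E_j\subset E_{j+2}$. Lemma \ref{modules}(4), applied to $\La_1$, gives $\tau\widetilde\La_1\subset p^2\widetilde\La_1+E_{2c}$. By induction,
\[
\tau^i\widetilde\La_1\subset p^{2(i-1)}\tau\widetilde\La_1+E_{2c+2(i-1)}\qquad(i\ge2).
\]
Put $g=\rho(x)^{p^c}$ and let $f\in\widetilde\La_1$. Using \eqref{binom}, we obtain
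\[
gfg^{-1}-f=\sum_{i\ge1}\binom{p^c}i\tau^if\ \in\ p^c\tau f+p^{c+1}\tau\widetilde\La_1+E_{3c}.
\]
The left-hand side equals $[g-1,f]g^{-1}$, which is congruent to $[g-1,f]$ modulo $E_{3c}$. In view of \eqref{inside}, this shows that
\[
\varpi\tau\La_1\subset[\La_1,\La_1]+p\,\varpi\tau\La_1 .
\]
As $p$ is nilpotent in $E$, iteration gives $\varpi\tau\La_1\subset[\La_1,\La_1]$. Note that $\tau$ acts on $\La_1$ as $x-1$.

Now let $B=\sum_{x\in X}(x-1)\La_1$. This is a closed, connected, $U$-stable subgroup of $\La_1$, and we have shown that $\varpi B\subset[\La_1,\La_1]$. The elements of $X$ act trivially on the module $\La_1/B$, so $p^b\La_1\subset B$ by Lemma \ref{modules}(5). The Claim is proved.

\emph{Conclusion.} From the Claim we get $(p^b\varpi)^{2^i-1}\La_1\subset\La^{(i)}$ for all $i$, by induction. Take $i=\kappa$ and use \eqref{soluble}. We find $p^\delta\varpi^{Q-1}\La_1=0$, that is,
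\[
p^{\delta+(Q-1)c}\,\widetilde\La_1\subset E_{(Q+1)c}.
\]
By \eqref{cancel}, it follows that $\widetilde\La_1\subset E_{2c-\delta}=E_{c+b+1}$.

Let $x\in X$ and $w=\rho(x)-1\in E_2$. If $w\in E_j$ with $2\le j\le b$, then \eqref{powers} and \eqref{inside} give $p^cw\in E_{c+j+1}$, and so $w\in E_{j+1}$ by \eqref{cancel}. Hence $w\in E_{b+1}$. In other words, the elements of $X$ act trivially on the module $A/p^{b+1}A$. Lemma \ref{modules}(5) then gives $p^bA=p^{b+1}A$. Since $b<\ell$, this contradicts the uniformity of $A$.
\end{proof}

\subsection{Applications to finite $p$-groups}

\begin{cor}\label{order}
There is a function $\varphi$ such that $|P|\le\varphi(|C_P(x)|)$ for every prime $p$, every algebraic $p$-group $P$ and every $x\in P$.
\end{cor}

\begin{proof}
Let $1\ne P=U(\Fp)$. The prime $p$ and the order of $x$ are at most $|C_P(x)|$, and so is $\dim C_U(x)$ by \eqref{cent}. Apply Theorem \ref{bound} and \eqref{count}.
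\end{proof}

For the last result we use the coclass theorem of Leedham-Green \cite{LG} and Shalev \cite{shalev2} in its pro-$p$ form \cite[Chapter 10]{DDMS}: {\it if $\Gamma$ is an infinite pro-$p$ group and, for some $h$, we have $|\Gamma:\ga_i(\Gamma)|\le p^{h+i-1}$ for all $i$, then $\Gamma$ has an open normal subgroup isomorphic to $\Zp^d$ for some $d$.}

\begin{cor}\label{coclass}
For each prime $p$ and each $h\ge1$, there are only finitely many algebraic $p$-groups of coclass $h$, up to isomorphism.
\end{cor}

\begin{proof}
A finite $p$-group $P$ has coclass at most $h$ if and only if $|P:\ga_i(P)|\le p^{h+i-1}$ for all $i$, and this condition passes to quotients. Suppose that infinitely many algebraic groups satisfy it. By Section \ref{unip} and K\"onig's lemma, there is an infinite chain of surjections $\cdots\to\Gamma_2\to\Gamma_1$ between such groups, with $|\Gamma_j|=p^j$. Its limit $\Gamma$ satisfies the hypothesis of the coclass theorem. Write $\ga_i=\ga_i(\Gamma)$. These subgroups are open, decrease strictly, and have trivial intersection. So we can choose $i_0$ such that $B=\ga_{i_0}$ is isomorphic to $\Zp^d$ and $|\ga_i:\ga_{i+1}|=p$ for all $i\ge i_0$.

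Every non-trivial closed subgroup $B'\subset B$ which is normal in $\Gamma$ is open. Indeed, choose $i\ge i_0$ such that $B'$ lies in $\ga_i$ but not in $\ga_{i+1}$. Then $B'\ga_{i+1}=\ga_i$. Taking commutators with $\Gamma$ repeatedly gives $B'\ga_j=\ga_i$ for all $j>i$, so that $B'=\ga_i$.

The finite $p$-group $\Gamma/C_\Gamma(B)$ is not trivial, since $[B,\Gamma]=\ga_{i_0+1}\ne1$. Let $s\in\Gamma$ represent a non-trivial element of its centre. Then $C_B(s)$ is normal in $\Gamma$. It is not open, because $s$ acts non-trivially on the torsion-free group $B$. Hence $C_B(s)=1$, and $[s,B]$ is an open subgroup of $\Gamma$; let $N$ be its index. The conjugacy class of $s$ contains the coset $s[s,B]$. The image of $s$ in $\Gamma_j$ therefore has at least $|\Gamma_j|/N$ conjugates, so its centralizer has order at most $N$. For large $j$ this contradicts Corollary \ref{order}.
\end{proof}

\end{document}
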